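\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Assumption $(\Sigma)$}
\numberwithin{equation}{section}

\title{Closed operator sums without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ and $B$ be sectorial operators with commuting resolvents whose
angles add up to less than $\pi$. We show that a Littlewood-Paley
function of $Ax$ is obtained from that of $(A+B)x$ by scalar
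convolutions and multiplication with resolvents. This reduces the
theorem of Haak and Kunstmann on operator sums in generalized
Triebel-Lizorkin spaces to Young's inequality. The proof needs no
duality and no interpolation theory, and it removes the reflexivity
assumption. The same identity gives the theorems of Da~Prato-Grisvard
and Kalton-Weis. A short direct proof of the Dore-Venni theorem is
included.
\end{abstract}

\maketitle

\section{Introduction and idea of the proof}

Let $A$ and $B$ be sectorial operators in a complex Banach space $X$,
with commuting resolvents and with angles $\om_A+\om_B<\pi$. Their sum,
defined on $D:=D(A)\cap D(B)$, need not be closed. It is closed if
\begin{equation}\label{eq:apriori}
  \|Ax\|\le C\,\|(A+B)x\|,\qquad x\in D.
\end{equation}
When $B$ is the time derivative, this is the maximal regularity
estimate for $u'+Au=f$. The classical sufficient conditions are due to
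Da~Prato and Grisvard \cite{DG}, Dore and Venni \cite{DV}, and Kalton
and Weis \cite{KW1}.

Haak and Kunstmann \cite{HK} derived these three theorems from a common
bilinear estimate and added a new one, \cite[Theorem~6.1]{HK}. It
concerns $\cR_q$-sectorial operators in a reflexive Banach function
space and asserts that their sum is closed in the generalized
Triebel-Lizorkin spaces $X_{\theta,\ell^q}(A)$ of Kunstmann and Ullmann
\cite{KU}. This theorem is our main subject. Its proof in \cite{HK},
the only one we know of, constructs a candidate $S$ for $(A+B)^{-1}$ on
a dense subspace, identifies the closure of $S$ by means of cores, and
estimates $\langle ASx,x'\rangle$. The last step requires the dual of
$X_{\theta,\ell^q}(A)$, which is computed in \cite[Appendix~A]{HK} from
a duality theorem for the $\ell^q$-interpolation method of \cite{Ku}.

We estimate the norm of $Ax$ directly. The norms in question are norms
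of the function
\[
  f_x(t):=t^{-\theta}\phi(tA)x,\qquad t>0,
\]
for a holomorphic function $\phi$. Starting from
$A+B=(\la+B)-(\la-A)$, we prove in a few lines that
\begin{equation}\label{eq:key}
  f_{Ax}=\sum_\pm a_\pm*\big(m_\pm\cdot(b_\pm*f_{(A+B)x})\big),
  \qquad x\in D.
\end{equation}
Here $*$ is convolution on the multiplicative group $(0,\infty)$, the
kernels $a_\pm,b_\pm$ are \emph{scalar and integrable}, and the values
of $m_\pm$ are operators $\la(\la+B)^{-1}AR(\la,A)$. Young's inequality
controls the convolutions, and the sectoriality hypothesis controls the
multiplication. The same $\phi$ stands on both sides of \eqref{eq:key},
so we do not even need to know that the norm is independent of $\phi$.

The result is Theorem~\ref{thm:main}. Its proof consists of
Lemmas~\ref{lem:res} and~\ref{lem:key} and Section~\ref{sec:TL}, and
the only operator theory it quotes is the Dunford calculus with its
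reproducing formula. It gives somewhat more than
\cite[Theorem~6.1]{HK}: the space $X$ need be neither reflexive nor
order continuous, all $\theta>0$ and $1\le q\le\infty$ are allowed, and
the sum is shown to be invertible. In Sections~\ref{sec:DG}
and~\ref{sec:KW} we read off the Da~Prato-Grisvard and Kalton-Weis
theorems from \eqref{eq:key}. Section~\ref{sec:DV} treats the
Dore-Venni theorem by a separate argument. Thus all four sum theorems
of \cite{HK} are proved under the hypotheses stated there.

The ingredients are classical. Contour integrals of
$(\la+B)^{-1}R(\la,A)$, and their estimation by scalar integral
inequalities, go back to \cite{DG}. The use of $\la(\la+B)^{-1}$ as an
operator-valued symbol is found in \cite{LLL,KW1,KLW}. Inserting a
reproducing formula into a square function is McIntosh's technique
\cite{McI}; see \cite{LeM} for $L^p$-spaces, and \cite{KU} for norm
equivalences and the scalar $H^\infty$-calculus in the spaces
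considered here. Arguing only with pointwise multipliers and extensions
of scalar operators follows \cite[Sections~2 and~3]{KW2}, and the idea
of treating the sum theorems together through Littlewood-Paley norms is
that of \cite{HK}. Our contribution is to combine these into the a
priori identity \eqref{eq:key} and the resulting proof of
Theorem~\ref{thm:main}.

\section{Preliminaries}

We write $\Sigma_\sigma=\{z\ne0:|\arg z|<\sigma\}$ and
$R(\la,A)=(\la-A)^{-1}$. The operator $A$ is \emph{sectorial of angle
$\om_A$} if, for every $\om\in(\om_A,\pi)$, the set
\begin{equation}\label{eq:sect}
  \{\la R(\la,A):\ \la\ne0,\ |\arg\la|\ge\om\}
\end{equation}
is defined and bounded in $\cL(X)$. The following assumption, which is
that of \cite{HK}, is in force throughout.

\begin{assumption}
$A$ and $B$ are sectorial, of angles $\om_A$ and $\om_B$ with
$\om_A+\om_B<\pi$. Their resolvents commute. Both have dense domain and
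dense range, and are therefore injective.
\end{assumption}

Let $\sigma\in(\om_A,\pi)$. The algebra $H^\infty_0(\Sigma_\sigma)$
consists of the holomorphic functions $g$ on $\Sigma_\sigma$ with
$|g(z)|\lesssim\min\{|z|^\eps,|z|^{-\eps}\}$ for some $\eps>0$. Let
$\nu$ be any angle with
\[
  \om_A<\nu<\min\{\sigma,\pi-\om_B\},
\]
and let $\Gamma=\partial\Sigma_\nu$ run from $\infty e^{i\nu}$ to
$\infty e^{-i\nu}$. The Dunford calculus
\[
  g(A)=\frac1{2\pi i}\int_\Gamma g(\la)R(\la,A)\,d\la,
  \qquad g\in H^\infty_0(\Sigma_\sigma),
\]
is multiplicative and independent of $\nu$, and $t\mapsto g(tA)$ is
bounded and continuous on $(0,\infty)$. The reproducing formula
\cite[Theorem~5.2.6]{Ha1} states that
\begin{equation}\label{eq:repr}
  \lim_{n\to\infty}\int_{1/n}^n g(sA)x\,\frac{ds}s
  =\Big(\int_0^\infty g(s)\,\frac{ds}s\Big)\,x,\qquad x\in X.
\end{equation}
Finally, we put $L^p_*=L^p(0,\infty;\frac{dt}t)$ and
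$(k*f)(t)=\int_0^\infty k(t/s)f(s)\,\frac{ds}s$.

\section{A resolvent formula and the key lemma}

For $\la\in\rho(A)\cap\rho(-B)$ let $P(\la):=(\la+B)^{-1}R(\la,A)$. The
two factors commute, so $P(\la)$ maps $X$ into $D$. Writing
$A+B=(\la+B)-(\la-A)$ we see that
\begin{equation}\label{eq:P}
  (A+B)P(\la)=R(\la,A)-(\la+B)^{-1}.
\end{equation}

\begin{lemma}\label{lem:res}
For $g\in H^\infty_0(\Sigma_\sigma)$ and $x\in D$,
\[
  g(A)Ax=\frac1{2\pi i}\int_\Gamma g(\la)\,AP(\la)(A+B)x\,d\la .
\]
\end{lemma}

\begin{proof}
The function $\la\mapsto(\la+B)^{-1}$ is holomorphic and
$O(|\la|^{-1})$ on a sector larger than $\Sigma_\nu$. Hence
$\int_\Gamma g(\la)(\la+B)^{-1}\,d\la=0$ by Cauchy's theorem, and
\eqref{eq:P} gives
\begin{equation}\label{eq:gA}
  g(A)=\frac1{2\pi i}\int_\Gamma g(\la)\,(A+B)P(\la)\,d\la .
\end{equation}
Apply this to $Ax$ and use
$BP(\la)Ax=B(\la+B)^{-1}AR(\la,A)x=AP(\la)Bx$.
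\end{proof}

The next lemma is needed only for the three classical theorems.

\begin{lemma}\label{lem:closed}
If \eqref{eq:apriori} holds, then $A+B$ is closed and injective with
dense range, and $A(A+B)^{-1}$ has a bounded extension to $X$.
\end{lemma}

\begin{proof}
If $(x_n)$ and $((A+B)x_n)$ converge, then $(Ax_n)$ and $(Bx_n)$
converge by \eqref{eq:apriori}. So $A+B$ is closed because $A$ and $B$
are. It is injective because $A$ is. By \eqref{eq:gA} the closure of
its range contains the range of every $g(A)$, and by \eqref{eq:repr} it
is therefore $X$. The last assertion now follows from
\eqref{eq:apriori}.
\end{proof}

Fix $\theta\ge0$ and a function $\phi\neq0$ such that $\phi$ and
$z^{-\theta}\phi$ belong to $H^\infty_0(\Sigma_\sigma)$, and let
$f_x(t)=t^{-\theta}\phi(tA)x$ as before. Define
$\psi\in H^\infty_0(\Sigma_\sigma)$ by
\[
  \psi(z):=c\,z^{-\theta}\,\overline{\phi(\bar z)},
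  \qquad\text{with $c>0$ chosen so that }
  \int_0^\infty\psi(s)\phi(s)\,\frac{ds}s=1 .
\]
For $y\in X$ the absolutely convergent integral
\begin{equation}\label{eq:w}
  w_y(\la):=\int_0^\infty\psi(s\la)\,\phi(sA)y\,\frac{ds}s,
  \qquad\la\in\Sigma_\sigma,
\end{equation}
defines a bounded holomorphic function. The kernels and multipliers in
\eqref{eq:key} are
\begin{gather}
  a_\pm(t):=\mp\frac1{2\pi i}\,t^{-\theta}\phi(e^{\pm i\nu}t),\qquad
  b_\pm(t):=t^{-\theta}\psi(e^{\pm i\nu}/t),\notag\\
  m_\pm(t):=\la AP(\la)=\la(\la+B)^{-1}\big(\la R(\la,A)-I\big)
  \quad\text{at }\la=e^{\pm i\nu}/t.\label{eq:m}
\end{gather}
Since $|b_\pm(t)|=c\,|\phi(e^{\mp i\nu}/t)|$, the conditions on $\phi$
give $a_\pm,b_\pm\in L^1_*$. The functions $m_\pm$ are continuous, and
they are bounded by sectoriality.

\begin{lemma}[Key lemma]\label{lem:key}
Let $x\in D$ and $y=(A+B)x$. Then
\begin{equation}\label{eq:contour}
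  \phi(tA)Ax=\frac1{2\pi i}\int_\Gamma\phi(t\la)\,AP(\la)\,w_y(\la)\,d\la,
  \qquad t>0,
\end{equation}
and $f_{Ax}=\sum_\pm a_\pm*\big(m_\pm\cdot(b_\pm*f_y)\big)$.
\end{lemma}

\begin{proof}
Take $g(z)=\phi(tz)\psi(sz)$ in Lemma~\ref{lem:res} and apply
$\phi(sA)$ to both sides:
\[
  (\psi\phi)(sA)\,\phi(tA)Ax
  =\frac1{2\pi i}\int_\Gamma\phi(t\la)\,AP(\la)\,\psi(s\la)\phi(sA)y\,d\la .
\]
Integrate against $\frac{ds}s$. On the left use \eqref{eq:repr}. On the
right use Fubini's theorem, which applies because $\la AP(\la)$ and
$\phi(sA)$ are uniformly bounded. This gives \eqref{eq:contour}. For
the second formula, multiply \eqref{eq:contour} by $t^{-\theta}$,
substitute $\la=e^{\pm i\nu}/r$ on the two rays of $\Gamma$, and note
that $w_y(e^{\pm i\nu}/r)=r^\theta(b_\pm*f_y)(r)$.
\end{proof}

\section{The Da~Prato-Grisvard theorem}\label{sec:DG}

In this section and the next, $\theta=0$, so that $f_x(t)=\phi(tA)x$.

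\begin{theorem}[Da~Prato-Grisvard]
Assume $(\Sigma)$ and let $1\le p\le\infty$. Suppose that
$\|f_x\|_{L^p_*(X)}\simeq\|x\|$ on $X$ for some nonzero
$\phi\in H^\infty_0(\Sigma_\sigma)$, where $\sigma>\om_A$. Then $A+B$
is closed and $A(A+B)^{-1}$ has a bounded extension to $X$.
\end{theorem}

\begin{proof}
For $x\in D$, Lemma~\ref{lem:key} and Young's inequality give
\[
  \|f_{Ax}\|_{L^p_*(X)}\le
  \sum_\pm\|a_\pm\|_{L^1_*}\,\sup_t\|m_\pm(t)\|\,\|b_\pm\|_{L^1_*}\,
  \|f_{(A+B)x}\|_{L^p_*(X)} .
\]
This is \eqref{eq:apriori}, and Lemma~\ref{lem:closed} applies.
\end{proof}

\section{The Kalton-Weis theorem}\label{sec:KW}

Let $(\gamma_j)$ be independent standard Gaussian variables. A set of
operators is \emph{$\gamma$-bounded} with constant $C$ if
$\mathbb E\|\sum\gamma_jT_jx_j\|^2\le C^2\,\mathbb E\|\sum\gamma_jx_j\|^2$
for all finite choices of $T_j$ in the set and $x_j\in X$. We call $A$
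\emph{$\gamma$-sectorial of angle $\om_A^\gamma\ge\om_A$} if the sets
\eqref{eq:sect} are $\gamma$-bounded for $\om>\om_A^\gamma$. For a
continuous function $f:(0,\infty)\to X$ that is weakly in $L^2_*$, let
\[
  \|f\|_\gamma:=\sup\Big(\mathbb E\Big\|\sum_j\gamma_j
  \int_0^\infty h_j(t)f(t)\,\frac{dt}t\Big\|^2\Big)^{1/2},
\]
where $(h_j)$ runs over the finite orthonormal systems in $L^2_*$ and
the integrals are Pettis integrals. On the space $\gamma(L^2_*;X)$ of
$\gamma$-radonifying operators this is the usual norm. We use two
standard facts, for bounded $f$.
\begin{enumerate}
\item[(a)] If $k\in L^1_*$, then
  $\|k*f\|_\gamma\le\|k\|_{L^1_*}\|f\|_\gamma$, and $k*f$ belongs to
  $\gamma(L^2_*;X)$ if $f$ does. This is the ideal property
  \cite[Theorem~9.1.10]{HNVW2} applied to a convolution on $L^2_*$.
\item[(b)] If $m:(0,\infty)\to\cL(X)$ is continuous and its range is
  $\gamma$-bounded with constant $C$, then
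  $\|mf\|_\gamma\le C\|f\|_\gamma$ for $f\in\gamma(L^2_*;X)$; see
  \cite[Theorem~9.5.1]{HNVW2}.
\end{enumerate}

\begin{theorem}[Kalton-Weis]\label{thm:KW}
Assume $(\Sigma)$, and let $A$ and $B$ be $\gamma$-sectorial with
$\om_A^\gamma+\om_B^\gamma<\pi$. Suppose that $f_x\in\gamma(L^2_*;X)$
and $\|f_x\|_\gamma\simeq\|x\|$ on $X$ for some nonzero
$\phi\in H^\infty_0(\Sigma_\sigma)$, where $\sigma>\om_A^\gamma$. Then
$A+B$ is closed and $A(A+B)^{-1}$ has a bounded extension to $X$.
\end{theorem}

\begin{proof}
Choose $\om_A^\gamma<\nu<\min\{\sigma,\pi-\om_B^\gamma\}$. By
\eqref{eq:m} the functions $m_\pm$ have $\gamma$-bounded range.
Lemma~\ref{lem:key}, (a) and (b) give
$\|f_{Ax}\|_\gamma\lesssim\|f_{(A+B)x}\|_\gamma$ for $x\in D$, and
Lemma~\ref{lem:closed} applies.
\end{proof}

\begin{remark}
Theorem~\ref{thm:KW} contains \cite[Theorem~5.1]{HK}. The hypotheses
there include the estimates $\|f_x\|_{\gamma(L^2_*;X)}\lesssim\|x\|$
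and $\|\phi(\cdot A)'x'\|_{\gamma'}\lesssim\|x'\|$ for
$\phi(z)=z^{1/4}(z-e^{i\alpha})^{-1/2}$. Here
$\om_A^\gamma<\alpha<\pi-\om_B^\gamma$, and $\gamma'$ is the trace dual
norm (see \cite[Section~5]{KW2}). We may take any
$\sigma\in(\om_A^\gamma,\alpha)$. Trace duality gives
\[
  \Big|\int_{1/n}^n\langle\phi(tA)x,\phi(tA)'x'\rangle\,\frac{dt}t\Big|
  \lesssim\|f_x\|_\gamma\,\|x'\| .
\]
By \eqref{eq:repr} the left side tends to $|\kappa\langle x,x'\rangle|$,
where $\kappa=\int_0^\infty t^{-1/2}(t-e^{i\alpha})^{-1}\,dt$. The
integrand has positive imaginary part, so $\kappa\ne0$ and
$\|x\|\lesssim\|f_x\|_\gamma$.
\end{remark}

\section{Operator sums in generalized Triebel-Lizorkin spaces}\label{sec:TL}

Let $X$ be a Banach function space over a $\sigma$-finite measure space
$(\Omega,\mu)$ with the \emph{Fatou property}: if $0\le x_n\uparrow x$
and $\sup_n\|x_n\|<\infty$, then $x\in X$ and $\|x\|=\sup_n\|x_n\|$. As
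usual, continuous $X$-valued functions are identified with jointly
measurable scalar functions, and Bochner integrals in $X$ are computed
pointwise almost everywhere on $\Omega$.

Let $1\le q\le\infty$, with the usual changes for $q=\infty$, and put
\[
  \|f\|_{X(L^q_*)}:=\Big\|\Big(\int_0^\infty|f(t)|^q\,\frac{dt}t\Big)^{1/q}\Big\|_X .
\]
Young's inequality, applied at each point of $\Omega$, gives
\begin{equation}\label{eq:young}
  \|k*f\|_{X(L^q_*)}\le\|k\|_{L^1_*}\,\|f\|_{X(L^q_*)} .
\end{equation}
A set of operators is \emph{$\ell^q$-bounded} with constant $C$ if
\[
  \Big\|\Big(\sum_j|T_jx_j|^q\Big)^{1/q}\Big\|_X
  \le C\,\Big\|\Big(\sum_j|x_j|^q\Big)^{1/q}\Big\|_X
\]
for all finite choices of $T_j$ in the set and $x_j\in X$. We call $A$
\emph{$\cR_q$-sectorial of angle $\om_A^{\ell^q}\ge\om_A$} if the sets
\eqref{eq:sect} are $\ell^q$-bounded for $\om>\om_A^{\ell^q}$. The
passage from sums to integrals is standard (see \cite{KU}). We include
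it to show that the Fatou property suffices.

\begin{lemma}\label{lem:mult}
Let $m:(0,\infty)\to\cL(X)$ and $f:(0,\infty)\to X$ be continuous. If
the range of $m$ is $\ell^q$-bounded with constant $C$, then
$\|mf\|_{X(L^q_*)}\le C\|f\|_{X(L^q_*)}$.
\end{lemma}

\begin{proof}
Cut $[1/n,n]$ into $n$ intervals $I_j$ of equal measure $\frac{dt}t$.
Pick $t_j\in I_j$, let $x_j$ be the mean of $f$ over $I_j$ for this
measure, and put $h_n=\sum_j\one_{I_j}m(t_j)x_j$. By
$\ell^q$-boundedness and Jensen's inequality,
\[
  \|h_n\|_{X(L^q_*)}\le C\,\Big\|\sum_j\one_{I_j}x_j\Big\|_{X(L^q_*)}
  \le C\,\|f\|_{X(L^q_*)} .
\]
Since $h_n(t)\to m(t)f(t)$ in $X$, locally uniformly in $t$, a
subsequence converges almost everywhere on $(0,\infty)\times\Omega$.
Now use Fatou's lemma and the Fatou property.
\end{proof}

Let $A$ be $\cR_q$-sectorial with $0\in\rho(A)$, and let $\theta>0$.
Take any $\sigma\in(\om_A^{\ell^q},\pi)$ and any $\phi\neq0$ with
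$\phi,z^{-\theta}\phi\in H^\infty_0(\Sigma_\sigma)$. The generalized
Triebel-Lizorkin space is
\[
  Y=X_{\theta,\ell^q}(A):=\{x\in X:\ \|x\|_Y:=\|f_x\|_{X(L^q_*)}<\infty\}.
\]
By \eqref{eq:repr} with $g=\psi\phi$, $\|x\|_Y=0$ implies $x=0$. The
part $A_\theta$ of $A$ in $Y$ is the restriction of $A$ to
$\{x\in D(A)\cap Y:Ax\in Y\}$, and $B_\theta$ is defined likewise.

\begin{theorem}\label{thm:main}
Let $X$ be a Banach function space with the Fatou property, and let
$1\le q\le\infty$ and $\theta>0$. Assume $(\Sigma)$, let $A$ and $B$ be
$\cR_q$-sectorial with $\om_A^{\ell^q}+\om_B^{\ell^q}<\pi$, and let
$0\in\rho(A)$. Then $A_\theta+B_\theta$ maps
$D(A_\theta)\cap D(B_\theta)$ bijectively onto
$Y=X_{\theta,\ell^q}(A)$, and on this domain
\begin{equation}\label{eq:main}
  \|x\|_Y+\|Ax\|_Y+\|Bx\|_Y\lesssim\|(A+B)x\|_Y .
\end{equation}
In particular, $A_\theta+B_\theta$ is closed in $Y$ and
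$A_\theta(A_\theta+B_\theta)^{-1}\in\cL(Y)$.
\end{theorem}

\begin{proof}
Choose $\om_A^{\ell^q}<\nu<\min\{\sigma,\pi-\om_B^{\ell^q}\}$. Sums and
products of $\ell^q$-bounded sets are $\ell^q$-bounded. So by
\eqref{eq:m} the ranges of $m_\pm$ are $\ell^q$-bounded, say with
constant $C$.

\smallskip\noindent\emph{Step 1: the estimate for $Ax$ and $Bx$.} Let
$x\in D$ be such that $y=(A+B)x\in Y$. By Lemma~\ref{lem:key},
\eqref{eq:young} and Lemma~\ref{lem:mult},
\[
  \|Ax\|_Y\le C\sum_\pm\|a_\pm\|_{L^1_*}\|b_\pm\|_{L^1_*}\,\|y\|_Y .
\]
Hence also $\|Bx\|_Y=\|y-Ax\|_Y\lesssim\|y\|_Y$.

\smallskip\noindent\emph{Step 2: the estimate for $x$.} The integrand
in \eqref{eq:w} has modulus
$c\,|\la|^{-\theta}|\phi(s\bar\la)|\,|f_y(s)|$. H\"older's inequality
in $s$, at each point of $\Omega$, therefore gives
\begin{equation}\label{eq:decay}
  \|w_y(\la)\|_X\lesssim|\la|^{-\theta}\|y\|_Y,
  \qquad y\in Y,\ \la\in\Sigma_\sigma .
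\end{equation}
Choose $\delta>0$ with $\{|\la|\le\delta\}\subseteq\rho(A)$, and let
$\Gamma'$ be the boundary of $\Sigma_\nu\cap\{|\la|>\delta\}$, oriented
like $\Gamma$. On $\Gamma'$ we have $\|P(\la)\|\lesssim|\la|^{-2}$,
while $R(\la,A)$, $AP(\la)$ and $BP(\la)$ are $O(|\la|^{-1})$.

For $x,y$ as in Step~1, apply $A^{-1}$ to \eqref{eq:contour}. The new
integrand is holomorphic between $\Gamma$ and $\Gamma'$ and is
$O(|\la|^{\eps-1})$ at $0$, so
\[
  f_x(t)=\frac1{2\pi i}\int_{\Gamma'}t^{-\theta}\phi(t\la)\,P(\la)w_y(\la)\,d\la .
\]
Since $\|t\mapsto t^{-\theta}\phi(t\la)\|_{L^q_*}\lesssim|\la|^\theta$,
Minkowski's inequality and \eqref{eq:decay} yield
\[
  \|x\|_Y\lesssim\int_{\Gamma'}|\la|^\theta\,\|P(\la)w_y(\la)\|_X\,|d\la|
  \lesssim\|y\|_Y\int_{\Gamma'}\frac{|d\la|}{|\la|^2}\lesssim\|y\|_Y .
\]
Thus every $x\in D$ with $(A+B)x\in Y$ lies in
$D(A_\theta)\cap D(B_\theta)$ and satisfies \eqref{eq:main}.

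\smallskip\noindent\emph{Step 3: surjectivity.} Given $y\in Y$, put
\[
  x:=\frac1{2\pi i}\int_{\Gamma'}P(\la)w_y(\la)\,d\la .
\]
By \eqref{eq:decay} the integral converges absolutely, and it still
does so after $A$ or $B$ is applied to the integrand. Hence $x\in D$.
By \eqref{eq:decay} and Cauchy's theorem,
$\int_{\Gamma'}(\la+B)^{-1}w_y(\la)\,d\la=0$. So \eqref{eq:P} gives
\[
  (A+B)x=\frac1{2\pi i}\int_{\Gamma'}R(\la,A)w_y(\la)\,d\la
  =\lim_{n\to\infty}\int_{1/n}^n\psi(sA)\phi(sA)y\,\frac{ds}s=y .
\]
For the middle equality, restrict the integral in \eqref{eq:w} to
$[1/n,n]$ and use Fubini's theorem, computing $\psi(sA)$ on $\Gamma'$.
The restricted integrals satisfy \eqref{eq:decay} uniformly in $n$, so
dominated convergence applies. The last equality is \eqref{eq:repr}.

By Steps~1 and~2, $x\in D(A_\theta)\cap D(B_\theta)$. So
$A_\theta+B_\theta$ is onto. By \eqref{eq:main} it has a bounded
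inverse defined on all of $Y$, and it is therefore closed.
\end{proof}

\section{The Dore-Venni theorem}\label{sec:DV}

For operators with bounded imaginary powers it is shorter to prove
\eqref{eq:apriori} directly than to pass through \eqref{eq:key}. No new
method is claimed here. The argument is the residue computation of
\cite{DV}, arranged as an a priori identity and followed by
transference in the sense of \cite{CW}; compare \cite{Mo,Ha2}. The
version without invertibility assumptions is due to Pr\"uss and Sohr
\cite{PS}.

We use the UMD property in the following form
\cite[Theorem~5.1.1]{HNVW1}: the truncated Hilbert transforms
$f\mapsto\int_{\eps<|s|<1}f(\cdot+s)\,\frac{ds}s$ are bounded on
$L^2(\R;X)$, uniformly in $\eps\in(0,1)$.

\begin{theorem}[Dore-Venni]
Assume $(\Sigma)$ and let $X$ be a UMD space. Suppose that
$\|A^{is}\|\lesssim e^{\alpha|s|}$ and
$\|B^{is}\|\lesssim e^{\beta|s|}$ for $s\in\R$, where
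$\alpha+\beta<\pi$. Then $A+B$ is closed and $A(A+B)^{-1}$ has a
bounded extension to $X$.
\end{theorem}

\begin{proof}
Let $e_n(z)=\big(\frac n{n+z}-\frac1{1+nz}\big)^2$. The operators
$e_n(A)e_n(B)$ commute with $A$ and $B$. They converge strongly to $I$,
because domains and ranges are dense. By Lemma~\ref{lem:closed} it
therefore suffices to prove $\|Au-Bu\|\lesssim\|y\|$, uniformly in $n$,
where $u=e_n(A)e_n(B)x$ with $x\in D$, and $y=Au+Bu$.

The operators $U(s)=A^{is}B^{-is}$ form a $C_0$-group with
$\|U(s)\|\lesssim e^{(\alpha+\beta)|s|}$. Since $e_n$ vanishes to
second order at $0$ and $\infty$, the function
\[
  F(z):=A^ze_n(A)\,B^{1-z}e_n(B)x
\]
is holomorphic for $-1<\operatorname{Re}z<2$. It satisfies $F(0)=Bu$,
$F(1)=Au$ and $F(z+is)=U(s)F(z)$. Hence $F(z)/\sin(\pi z)$ decays
exponentially in the strip $0\le\operatorname{Re}z\le1$. Integrating it
around this strip, with half residues at the poles $0$ and $1$, we get
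\[
  i(Au-Bu)=\lim_{\eps\to0}\int_{|s|>\eps}\frac{U(s)y}{\sinh(\pi s)}\,ds .
\]
The function $\frac1{\sinh(\pi s)}-\frac1{\pi s}\one_{[-1,1]}(s)$ is
integrable against $e^{(\alpha+\beta)|s|}$. It remains to bound
$v_\eps:=\int_{\eps<|s|<1}U(s)y\,\frac{ds}s$. With
$f=\one_{[-2,2]}U(\cdot)y$ we have
\[
  v_\eps=U(-r)\int_{\eps<|s|<1}f(r+s)\,\frac{ds}s,\qquad|r|\le1 .
\]
Taking the $L^2$-norm over $r\in[-1,1]$ gives
$\|v_\eps\|\lesssim\|f\|_{L^2(\R;X)}\lesssim\|y\|$, with constants
independent of $\eps$ and $n$.
\end{proof}

\end{document}
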